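# Free calibers of Boolean algebras of small cellularity above a strong limit singular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a strong limit cardinal of countable cofinality. If $2^\mu=\mu^+$, then some ccc Boolean algebra has $\mu^+$ elements with no independent, or even centered, subfamily of that size. We show that the assumption on $2^\mu$ cannot be removed, whatever algebra is used. Relative to a supercompact cardinal, it is consistent that $\aleph_\omega=\beth_\omega$ and $\beth_\omega^+$ is a free caliber of every Boolean algebra of cellularity $<\beth_\omega$. In particular, every ccc compact space then has caliber $\beth_\omega^+$.

Our second theme is a pcf criterion for arbitrary algebras. Let $\mu=\theta^{+\omega}$ with $\theta\ge\beth_\omega$, and assume that GCH holds in $[\theta,\mu)$ and $2^\mu<\mu^{+\omega}$. Then $2^\mu$ is a free caliber of all ccc algebras if and only if no ultrafilter gives cofinality $2^\mu$ to both $\prod_n\theta^{+n}$ and $\prod_n\theta^{+n+1}$.

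## Annotated Content

**§0. Introduction.**

**§1. Reduction to small algebras.** [Finding independent sets in one large algebra reduces to finding centered sets in countably many algebras of size $<\mu$ at once.]

**§2. A measure with a closed ultrapower.** [We prepare a normal measure and describe names in the associated Prikry forcing with collapses.]

**§3. $\beth_\omega^+$ can be a free caliber.** [A centeredness problem at one Prikry point is transferred to the previous point, with the same chain condition. Iterating this proves 0.1.]

**§4. Shrinking an algebra.** [Without forcing, we replace an algebra of size $\nu^{++}$ by algebras of size $\nu$, choosing bounds only in $\nu^+$. The chain condition weakens by two exponentials.]

**§5. The pcf criterion.** [We prove 0.2 and state what remains open.]

## 0. Introduction

A cardinal $\lambda$ is a *free caliber* of a Boolean algebra $B$ if every subset of $B$ of size $\lambda$ has an independent subset of size $\lambda$. It is a *precaliber* if every $\lambda$-sequence of nonzero elements has a centered subsequence of length $\lambda$. For regular $\lambda$, the first property implies the second.

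Suppose $\sigma<\lambda$ are regular and uncountable, and $\chi^{<\sigma}<\lambda$ for all $\chi<\lambda$. Then $\lambda$ is a free caliber of every $\sigma$-cc algebra, by Shelah [Sh92]; for calibers of compact spaces see Argyros and Tsarpalias [AT]. This leaves the cardinals just above a singular $\mu$ of small cofinality. If $\mu$ is strong limit, $\operatorname{cf}\mu=\aleph_0$ and $2^\mu=\mu^+$, there are ccc counterexamples at $\mu^+$; see [AT] and [Sh620, 1.13, 3.7]. Monk [Mo, Problem 33] asked whether counterexamples above such singular cardinals can be obtained in ZFC.

Shelah [Sh620, §§11–14] proves independence for general $\sigma$-cc algebras when $\mu$ lies between some $\chi=\chi^{<\sigma}$ and $2^\chi$. The other central case of that paper is $\lambda=\beth_\omega^+$. There the positive consistency results [Sh620, 6.11, 6.13] concern particular algebras: products of free algebras, completions of free algebras, and measure algebras. Their elements have countable supports in an independent family, so the work of Gitik and Shelah [GS] on box products applies. The behaviour of these algebras does not decide that of general ones, as [Sh620, §12] shows. We settle the case $\beth_\omega^+$ for all algebras.

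**0.1 Theorem.** *Assume GCH, and let $\kappa$ be $\kappa^+$-supercompact. In some generic extension, $\aleph_\omega$ is strong limit and $\aleph_{\omega+1}$ is a free caliber of every Boolean algebra of cellularity $<\aleph_\omega$.*

The conclusion implies the failure of the singular cardinal hypothesis, so large cardinals are needed.

At the other end of the interval $(\mu,2^\mu]$, pcf can decide the question.

**0.2 Theorem.** *Let $\sigma$ be regular and uncountable, $\theta\ge\beth_\omega(\sigma)$ and $\mu=\theta^{+\omega}$. Assume $2^{\theta^{+n}}=\theta^{+n+1}$ for all $n<\omega$. Let $\lambda=\mu^{+k}$, where $1\le k<\omega$, and consider the statement*

$(*)_\lambda$ *no ultrafilter $D$ on $\omega$ has $\operatorname{cf}(\prod_n\theta^{+n}/D)=\operatorname{cf}(\prod_n\theta^{+n+1}/D)=\lambda$.*

1. *If $(*)_\lambda$ holds, then $\lambda$ is a free caliber of every $\sigma$-cc Boolean algebra.*
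2. *If $(*)_\lambda$ fails and $\lambda=2^\mu$, then some ccc Boolean algebra does not have precaliber $\lambda$.*

Part (2) combines ideas from [Sh620, §§9, 11, 12]; the new content is part (1). The condition $(*)_\lambda$ is a weak form of the parity statement in [Sh620, Question 8.3]. We do not obtain a model in which all large regular cardinals are free calibers of all ccc algebras; see 5.5.

**Notation.**

1. $B^+=B\setminus\{0\}$. A set is *centered* if all its finite subsets have nonzero meet.
2. If $A$ is a complete subalgebra of a complete algebra $B$, then $\pi_A(b)$ is the least element of $A$ above $b$. For $c\in A$, we have $c\wedge b>0$ iff $c\wedge\pi_A(b)>0$.
3. In a complete $\sigma$-cc algebra, $\chi$ elements generate a complete subalgebra of size at most $\chi^{<\sigma}$ (for infinite $\chi$). We use this without comment.
4. In forcing, $p\le q$ means that $p$ is stronger.

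## 1. Reduction to small algebras

In this section $\mu$ is strong limit of cofinality $\aleph_0$, the cardinal $\sigma<\mu$ is regular and uncountable, and $\lambda=\mu^{+k}$ with $1\le k<\omega$.

**1.1 Definition.** $P(\lambda,\mu,\sigma)$ is the following statement. Suppose $B_n$ $(n<\omega)$ are $\sigma$-cc Boolean algebras of size $<\mu$, and $b_\gamma\in\prod_nB_n^+$ for $\gamma<\lambda$. Then there is $Y\in[\lambda]^\lambda$ such that $\{b_\gamma(n):\gamma\in Y\}$ is centered for infinitely many $n$.

The idea of stabilizing projections in the next proof comes from [Sh620, §14].

**1.2 Lemma.** *If $P(\lambda,\mu,\sigma)$ holds, then $\lambda$ is a free caliber of every $\sigma$-cc Boolean algebra.*

**Proof.** Let $B$ be $\sigma$-cc, without loss of generality complete, and let $a_\alpha\in B$ $(\alpha<\lambda)$ be distinct. Put $\vartheta=(2^\sigma)^+$. Choose cardinals $\mu_n=\mu_n^{<\sigma}$ increasing to $\mu$.

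A *filtration* is a sequence $F=\langle B^F_n:n<\omega\rangle$ of complete subalgebras with $|B_n^F|\le\mu_n$. Write $\pi^F_n$ for the projections. Say $F\le F'$ if $B^F_n\subseteq B^{F'}_n$ for all large $n$. Say $F$ *contains* $a$ if $a\in B^F_n$ for all large $n$.

Any $\mu$ filtrations have an upper bound: list them, and at coordinate $n$ use the first $\mu_n$ of them. Also $\operatorname{cf}([\chi]^{\le\mu},\subseteq)\le\chi$ for $\mu\le\chi<\lambda$. By closing off $\vartheta$ times, we can therefore extend any family of fewer than $\lambda$ filtrations to a $\vartheta$-directed family of size $<\lambda$.

Choose an increasing continuous chain $\langle\mathcal F_\alpha:\alpha<\lambda\rangle$ of families of size $<\lambda$, such that $\mathcal F_{\alpha+1}$ is $\vartheta$-directed and has a member containing $a_\alpha$. If $\operatorname{cf}\alpha=\vartheta$, then $\mathcal F_\alpha$ is $\vartheta$-directed. For such $\alpha$ we claim:

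$(\otimes)$ For each $a\in B$ there is $F\in\mathcal F_\alpha$ such that, whenever $F\le F'\in\mathcal F_\alpha$, we have $\pi_n^{F'}(a)=\pi_n^F(a)$ for all large $n$.

Otherwise there is an increasing sequence $\langle F_i:i<\vartheta\rangle$ with $\pi_n^{F_{i+1}}(a)<\pi_n^{F_i}(a)$ for infinitely many $n$. Colour $i<j$ by some $n$ with $\pi_n^{F_j}(a)<\pi_n^{F_i}(a)$. The Erdős–Rado theorem gives a strictly decreasing $\sigma$-sequence in $B$, contradicting the $\sigma$-cc.

For each $\alpha$ of cofinality $\vartheta$, choose $F_\alpha\in\mathcal F_\alpha$ satisfying $(\otimes)$ for both $a_\alpha$ and $-a_\alpha$. By Fodor's lemma, $F_\alpha=F$ is constant on some $X\in[\lambda]^\lambda$. Removing at most $\mu$ indices, we may assume $a_\alpha\notin\bigcup_nB^F_n$ for $\alpha\in X$. Then
$$b_\alpha(n)=\pi_n^F(a_\alpha)\wedge\pi_n^F(-a_\alpha)>0.$$
Apply $P(\lambda,\mu,\sigma)$ to these elements to get $Y\in[X]^\lambda$.

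Let $\alpha_1<\dots<\alpha_l$ be in $Y$. Choose $F^i\ge F$ in $\mathcal F_{\alpha_i}$ containing $a_{\alpha_1},\dots,a_{\alpha_{i-1}}$. Take $n$ with $c_0=\bigwedge_ib_{\alpha_i}(n)>0$, so large that all the relevant inclusions and equalities hold at $n$.

For any choice of signs, put $c_i=c_{i-1}\wedge\pm a_{\alpha_i}$. We have $c_{i-1}\in B_n^{F^i}$ and $c_{i-1}\le\pi_n^{F^i}(\pm a_{\alpha_i})$. So $c_{i-1}>0$ implies $c_i>0$. Hence $\{a_\alpha:\alpha\in Y\}$ is independent. $\square_{1.2}$

## 2. A measure with a closed ultrapower

Normal measures whose ultrapowers contain $\mathcal P(\kappa^+)$ were constructed by Cummings [Cu93]. We need a stronger closure property. It follows from the lifting techniques of Silver, Magidor and Woodin, for which see [Cu10].

**2.1 Lemma.** *Assume GCH, and let $\kappa$ be $\kappa^+$-supercompact. In some generic extension $V$ we have $2^\kappa=\kappa^{++}$, and there is a normal measure $U$ on $\kappa$, with ultrapower $j:V\to M$, such that*

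$(\dagger)$ *every subset of $V^M_{j(\kappa)}$ of size at most $\kappa^+$ belongs to $M$.*

**Proof.** Let $i:V_0\to N$ be the ultrapower of the ground model by a normal fine measure on $\mathcal P_\kappa(\kappa^+)$. Then $|i(\kappa)|=|i(\kappa^{++})|=\kappa^{++}$, and $i$ is continuous at $\kappa^{++}$.

Let $\operatorname{Add}(\alpha,\beta)$ consist of the partial functions from $\beta\times\alpha$ to $\alpha$ of size $<\alpha$. Let $G$ be generic for the Easton iteration $P$ of $\operatorname{Add}(\alpha,\alpha^{++})$ over the inaccessibles $\alpha<\kappa$. Let $g$ be generic for $\operatorname{Add}(\kappa,\kappa^{++})$ over $V_0[G]$, and put $V=V_0[G*g]$.

The model $N[G*g]$ is closed under $\kappa^+$-sequences in $V$. The remainder of $i(P)$ is $\kappa^{++}$-closed and has only $\kappa^{++}$ maximal antichains in that model. So in $V$ we can build a generic $H$ for it, and lift $i$ to a map from $V_0[G]$ to $N_1=N[G*g*H]$. The model $N_1$ is still closed under $\kappa^+$-sequences.

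Fix a surjection $e:\kappa^{++}\to i(\kappa)$. For $\xi<\kappa^{++}$ define $q_\xi$ by
$$q_\xi(i(\zeta),\alpha)=g(\zeta,\alpha),\qquad q_\xi(i(\zeta),\kappa)=e(\zeta)\qquad(\zeta<\xi,\ \alpha<\kappa).$$
This is a condition in $Q_\xi=\operatorname{Add}(i(\kappa),i(\xi))^{N_1}$.

The forcing $\operatorname{Add}(i(\kappa),i(\kappa^{++}))^{N_1}$ has $\kappa^{++}$ maximal antichains in $N_1$, each contained in some $Q_\xi$. We meet them by a decreasing sequence of length $\kappa^{++}$. At each stage, take $\xi$ larger than those already used and such that $Q_\xi$ contains the next antichain. Add $q_\xi$ to the union of the previous conditions, and extend inside $Q_\xi$. Every condition so obtained is compatible with all the $q_\xi$.

The resulting generic lifts $i$ to $i:V\to N_2$, where $N_2$ is closed under $\kappa^+$-sequences. Every ordinal below $i(\kappa)$ has the form $i(f)(\kappa)$, and hence so does every element of $V^{N_2}_{i(\kappa)}$.

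Let $U$ be the normal measure derived from $i$. The factor map from $M$ to $N_2$ takes $V^M_{j(\kappa)}$ onto $V^{N_2}_{i(\kappa)}$, so these two sets are equal. A subset of size at most $\kappa^+$ lies in $N_2$ and has rank below $i(\kappa)$. This gives $(\dagger)$. $\square_{2.1}$

Work in this $V$ until the end of §3.

The forcing $\operatorname{Col}(\kappa^{+3},{<}j(\kappa))^M$ has $\kappa^{++}$ maximal antichains in $M$, and it is $\kappa^{++}$-closed in $V$ by $(\dagger)$. Fix an $M$-generic filter $K\in V$ for it.

**2.2 Definition.** An *$n$-stem* is an increasing sequence $s=\langle\rho_0,\dots,\rho_n\rangle$, where $\rho_0=\omega$ and the other terms are inaccessibles below $\kappa$. Put
$$L_s=\prod_{i<n}\operatorname{Col}(\rho_i^{+3},{<}\rho_{i+1}),\qquad L_s^+=L_s\times\operatorname{Col}(\rho_n^{+3},{<}\kappa).$$
Thus $L_s^+\subseteq V_\kappa$ is $\kappa$-cc, and $L_{s^\frown\nu}$ is a complete suborder of it.

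A *constraint* is a pair $(A,C)$, where $A\in U$ consists of inaccessibles, $C(\nu)\in\operatorname{Col}(\nu^{+3},{<}\kappa)$ for $\nu\in A$, and $[C]_U\in K$. It is *refined* by shrinking $A$ and strengthening $C$ pointwise.

A condition of $\mathbb P$ is $(s,p,A,C)$, where $p\in L_s^+$ and $(A,C)$ is a constraint with $\min A>\max s$. An extension may strengthen the coordinates of $p$ and refine the constraint. It may also append points $\nu\in A$ to the stem, each with a collapse condition extending $C(\nu)$. The extension is *direct* if the stem is unchanged.

This is Woodin's version of Magidor's Prikry forcing with collapses; see [Ma], [Gi], [Cu92]. We use the following standard properties, which require only that $U$ is normal and $K$ is $M$-generic.

**2.3 Fact.** $\mathbb P$ is $\kappa^+$-cc, and every statement is decided by a direct extension of any given condition.

A generic $G$ yields a cofinal sequence $\langle\rho_n:n<\omega\rangle$ in $\kappa$ and filters $G_n\subseteq\operatorname{Col}(\rho_n^{+3},{<}\rho_{n+1})$. Write $s_n=\langle\rho_0,\dots,\rho_n\rangle$ and $G{\restriction}n=\prod_{i<n}G_i$. Then $G{\restriction}n$ is $V$-generic for $L_{s_n}$, and each bounded subset of $\kappa$ in $V[G]$ belongs to some $V[G{\restriction}n]$. In $V[G]$ the $\rho_n$ are regular, and $\kappa=\aleph_\omega$ is strong limit.

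In particular, $\mathbb P$ adds no $\omega$-sequences bounded in $\kappa$.

**2.4 Fact.** *Given constraints $(A_s,C_s)$ for all stems $s$, there is a constraint $(A,C)$ such that $\nu\in A_s$ and $C(\nu)\le C_s(\nu)$ whenever $\max s<\nu\in A$.*

**Proof.** Any $\kappa$ members of $K$ form a set in $M$, so they have a lower bound $[C]_U\in K$. Now use normality. $\square_{2.4}$

We say that $(A,C)$ *diagonalizes* the given constraints. By density, for each constraint $(A,C)$ some condition in $G$ has a constraint refining it. In particular, $\rho_n\in A$ and $C(\rho_n)\in G_n$ for all large $n$.

**2.5 Claim.** *Suppose $\dot f(n)$ is forced to be a subset of the ground model $V_{\rho_n}$ for every $n$. Then there are $L_s$-names $\tau_s$, for all stems $s$, such that it is forced that $\dot f(n)=\tau_{s_n}[G{\restriction}n]$ for all large $n$.*

**Proof.** Let $s$ be an $n$-stem with $n\ge1$ and last point $\nu$. Call $c\in\operatorname{Col}(\nu^{+3},{<}\kappa)$ *good for $s$* if there is a constraint $(A',C')$ with this property: for every $x\in V_\nu$, densely many $p\in L_s$ are such that $(s,(p,c),A',C')$ decides "$x\in\dot f(n)$".

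The good conditions are dense. Indeed, apply the Prikry property once for each of the $\nu$ pairs $(x,p)$. The triples $(c,A',C')$ are closed under decreasing sequences of length at most $\nu$.

By genericity of $K$, each stem $s$ has a constraint $(A_s,C_s)$ such that $C_s(\nu)$ is good for $s^\frown\nu$ whenever $\nu\in A_s$. For these $\nu$, fix a witnessing constraint, and let $\tau_{s^\frown\nu}$ be the name given by the decisions. Choose the remaining names arbitrarily.

Diagonalize both families of constraints, and take a condition in $G$ whose constraint refines the result. For $n$ beyond its stem, $G$ contains the condition with stem $s_n$, collapse part $(1,C_{s_{n-1}}(\rho_n))$, and the witnessing constraint for $s_n$. This gives the required equality. $\square_{2.5}$

## 3. $\beth_\omega^+$ can be a free caliber

Put $\lambda=\kappa^+$.

**3.1 Definition.** A *$\sigma$-complex* on a set $X$ is a family $\mathcal C\subseteq[X]^{<\omega}$ which is closed under subsets, contains all singletons, and has no $\sigma$ pairwise incompatible members. Here $u,v$ are *incompatible* if $u\cup v\notin\mathcal C$.

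Let $\mathcal C$ be a complex on $\lambda$. A *root* of $\gamma<\lambda$ is a set $r\in\mathcal C$ with $r\subseteq\gamma$ such that
$$r\subseteq u\subseteq\gamma\ \text{ and }\ u\in\mathcal C\quad\Longrightarrow\quad u\cup\{\gamma\}\in\mathcal C.$$

The next claim is the usual argument behind the positive results in [Sh92] and [AT]. We shall apply it in extensions by $L_s^+$.

**3.2 Claim.** *Assume $\sigma\le\kappa$ is regular, $\kappa^{<\sigma}=\kappa$, and $\mathcal C$ is a $\sigma$-complex on $\lambda=\kappa^+$.*

1. *There is a club $E\subseteq\lambda$ all of whose points of cofinality $\sigma$ have roots.*
2. *If $\gamma_1<\dots<\gamma_l$ have roots $r_i\subseteq\gamma_1$ and $\bigcup_ir_i\in\mathcal C$, then $\{\gamma_1,\dots,\gamma_l\}\in\mathcal C$.*

**Proof.** (1) Choose $E$ so that the following holds for $\beta<\gamma\in E$ and every $\mathcal A\subseteq\mathcal C\cap[\beta]^{<\omega}$ of size $<\sigma$. If some member of $\mathcal C$ is incompatible with all members of $\mathcal A$, then there is such a member contained in $\gamma$.

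Suppose $\gamma\in E$ has cofinality $\sigma$ and no root. Then each member of $\mathcal C\cap[\gamma]^{<\omega}$ extends to one incompatible with $\{\gamma\}$. Take a maximal pairwise incompatible family $\mathcal A$ of members of $\mathcal C\cap[\gamma]^{<\omega}$ incompatible with $\{\gamma\}$. It is bounded in $\gamma$, so some $v\in\mathcal C\cap[\gamma]^{<\omega}$ is incompatible with all its members. Extending $v$ contradicts maximality.

(2) Add the $\gamma_i$ to $\bigcup_ir_i$ in increasing order. $\square_{3.2}$

Fix an $m$-stem $t$, with $m\ge1$ and last point $\sigma$. In 3.3 and 3.4 all stems extend $t$. Forcing with $L_s^+$ preserves the regularity of $\sigma$, the cardinal $\lambda$, and the equality $\kappa^{<\sigma}=\kappa$.

**3.3 Definition.** An *$n$-system* $\mathfrak S$ assigns to each $n$-stem $s$:

- an $L_s^+$-name $\dot{\mathcal C}_s$ for a $\sigma$-complex on $\kappa$;
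- $L_s^+$-names $\dot x_{\gamma,s}\in V_\kappa$, for $\gamma<\lambda$, for ordinals below $\kappa$.

The point of the following lemma is that its measure one sets depend on single ordinals $\gamma$, while its conclusion concerns all finite sets of them.

**3.4 Main Lemma.** *Let $n\ge m$, and let $\mathfrak S=(\dot{\mathcal C}_s,\dot x_{\gamma,s})$ be an $(n+1)$-system. There is a club $E(\mathfrak S)\subseteq\lambda$ with the following objects, where $s$ ranges over $n$-stems and $\gamma$ over points of $E(\mathfrak S)$ of cofinality $\sigma$:*

- *maximal antichains $D_{\gamma,s}\subseteq L_s^+$ and functions $r_{\gamma,s}:D_{\gamma,s}\to[\gamma]^{<\omega}$;*
- *for each $\delta<\lambda$, an $n$-system $\mathfrak S^\delta=(\dot{\mathcal C}^\delta_s,\dot x^\delta_{\gamma,s})$ and constraints $(A^\delta_{\gamma,s},C_s)$.*

*They satisfy:*

*(a) Each member of $D_{\gamma,s}$ decides $\dot x^\delta_{\gamma,s}$. If $\nu\in A^\delta_{\gamma,s}$, then $D_{\gamma,s}\subseteq L_{s^\frown\nu}$ and all the decided values are below $\nu$.*

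*(b) Let $u$ be a nonempty finite set of such ordinals $\gamma\ge\delta$, and let $\nu\in\bigcap_{\gamma\in u}A^\delta_{\gamma,s}$. Suppose $p\in L_{s^\frown\nu}$ extends, for each $\gamma\in u$, some $d\in D_{\gamma,s}$ with $r_{\gamma,s}(d)\subseteq\delta$. If*
$$p\Vdash_{L_s^+}\{\dot x^\delta_{\gamma,s}:\gamma\in u\}\in\dot{\mathcal C}^\delta_s,$$
*then*
$$(p,C_s(\nu))\Vdash_{L^+_{s^\frown\nu}}\{\dot x_{\gamma,s^\frown\nu}:\gamma\in u\}\in\dot{\mathcal C}_{s^\frown\nu}.$$

**Proof.** Fix $s$.

*Step 1: a complex on $\lambda$.* Let $\dot y_\gamma=[\nu\mapsto\dot x_{\gamma,s^\frown\nu}]_U$ and $\dot{\mathcal C}^*=[\nu\mapsto\dot{\mathcal C}_{s^\frown\nu}]_U$. In $M$ these are names for the forcing
$$L_s^+\times\operatorname{Col}(\kappa^{+3},{<}j(\kappa)).$$
By $(\dagger)$, the sequence $\langle\dot y_\gamma:\gamma<\lambda\rangle$ belongs to $M$.

The first factor has size $\kappa$, and the second is $\kappa^{+3}$-closed in $M$. So there are $c\in K$ and an $L_s^+$-name $\dot{\mathcal D}_s\in M$ such that
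$$(1,c)\Vdash\dot{\mathcal D}_s=\bigl\{u\in[\lambda]^{<\omega}:\{\dot y_\gamma:\gamma\in u\}\in\dot{\mathcal C}^*\bigr\}.$$
Let $C_s$ represent $c$.

Over $M$, the name $\dot{\mathcal D}_s$ is forced to be a $\sigma$-complex on $\lambda$. The same holds over $V$, because a nice $L_s^+$-name for a $\sigma$-sequence from $[\lambda]^{<\omega}$ has size at most $\kappa$ and so belongs to $M$.

By 3.2 and the $\kappa$-cc, there is a club in $V$ whose points of cofinality $\sigma$ are forced to have roots in $\dot{\mathcal D}_s$. Let $E(\mathfrak S)$ be the intersection of these clubs over all $s$. Choose $D_{\gamma,s}$ and $r_{\gamma,s}$ so that each $d\in D_{\gamma,s}$ forces $r_{\gamma,s}(d)$ to be a root of $\gamma$. Note that $D_{\gamma,s}\in V_\kappa$.

*Step 2: the new system.* Fix $\delta$ and a surjection $e:\kappa\to[\delta]^{<\omega}$. Let $\dot{\mathcal C}^\delta_s$ name the family of finite $v\subseteq\kappa$ such that
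$$\bigcup\{e(\xi):\xi\in v,\ e(\xi)\in\dot{\mathcal D}_s\}\in\dot{\mathcal D}_s.$$
It is forced to be a $\sigma$-complex.

Put $Z_\gamma=\{d\in D_{\gamma,s}:r_{\gamma,s}(d)\subseteq\delta\}$. Define $\dot x^\delta_{\gamma,s}\in V_\kappa$ by letting each $d\in Z_\gamma$ give it a value $\xi$ with $e(\xi)=r_{\gamma,s}(d)$. In all other cases, including the remaining $\gamma<\lambda$, its value is $0$.

By 3.2(2) and Step 1, we have the following for $u$ as in (b):

$(\oplus)$ If $p\in L_s^+$ extends a member of $Z_\gamma$ for each $\gamma\in u$ and forces $\{\dot x^\delta_{\gamma,s}:\gamma\in u\}\in\dot{\mathcal C}^\delta_s$, then $p\Vdash u\in\dot{\mathcal D}_s$. Consequently $(p,c)\Vdash\{\dot y_\gamma:\gamma\in u\}\in\dot{\mathcal C}^*$.

*Step 3: reflection.* By $(\dagger)$ again, $M$ contains the set
$$T=\{(Z_\gamma,\dot x^\delta_{\gamma,s},\dot y_\gamma):\gamma\in E(\mathfrak S)\setminus\delta,\ \operatorname{cf}\gamma=\sigma\}.$$
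Let $\nu\mapsto T_\nu$ represent it. Consider the following statement about $\nu$:

> For every finite set of triples $(Z_i,\dot x_i,\dot y_i)\in T_\nu$, if $p\in L_{s^\frown\nu}$ extends a member of each $Z_i$ and $p\Vdash_{L_s^+}\{\dot x_i\}_i\in\dot{\mathcal C}^\delta_s$, then $(p,C_s(\nu))\Vdash\{\dot y_i\}_i\in\dot{\mathcal C}_{s^\frown\nu}$.

Its translation by $j$ holds in $M$ at $\nu=\kappa$. Indeed, $p$ and the $\dot x_i$ then lie in $V_\kappa$ and are fixed by $j$. So the hypothesis about $j(\dot{\mathcal C}^\delta_s)$ is equivalent to the hypothesis in $(\oplus)$.

By Łoś's theorem the statement holds for almost all $\nu$. For $\gamma\ge\delta$, let $A^\delta_{\gamma,s}$ consist of the $\nu\in\operatorname{dom}C_s$ which satisfy it, are large enough for (a), and have
$$(Z_\gamma,\dot x^\delta_{\gamma,s},\dot x_{\gamma,s^\frown\nu})\in T_\nu.$$
This set belongs to $U$, and (b) follows. For $\gamma<\delta$ only (a) has to be arranged. $\square_{3.4}$

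**3.5 Proof of Theorem 0.1.** Let $G\subseteq\mathbb P$ be generic, and fix $m\ge1$. Put $t=s_m$ and $\sigma=\rho_m$. By 1.2 it suffices to prove $P(\lambda,\kappa,\sigma)$ in $V[G]$.

Let $B_n$ and $b_\gamma$ be given. By repeating terms of the sequence, we may assume $|B_n|\le\rho_n$ for all large $n$. Enumerate $B_n^+$ by $\rho_n$, allowing repetitions. Let $\mathcal C_n$ be the $\sigma$-complex of finite sets of indices with nonzero meet, and let $x_\gamma(n)$ be an index of $b_\gamma(n)$.

*The systems.* In $V$, apply 2.5 to names for $\langle\mathcal C_n:n<\omega\rangle$ and for each $x_\gamma$. We obtain a sequence $\langle\mathfrak S_n:n>m\rangle\in V$, where $\mathfrak S_n$ is an $n$-system consisting of $L_s$-names. At $s_n$, these names evaluate to $\mathcal C_n$ for all large $n$, and to $x_\gamma(n)$ for all $n$ beyond a bound depending on $\gamma$.

Here a complex on $\rho_n$ is extended to $\kappa$ by ignoring the additional points. Wherever a name fails to denote an object of the required kind, we replace it by the full complex or by $0$. The last factor of $L_s^+$ adds no $\sigma$-sequences, so it preserves $\sigma$-complexes.

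Iterating 3.4 in $V$ gives an $(n-l)$-system $\mathfrak S_n^{\bar\delta}$ for every $\bar\delta\in\lambda^l$ with $l\le n-m$. Let $S$ be the set of $\gamma$ of cofinality $\sigma$ in $V$ such that $\gamma\in E(\mathfrak S_n^{\bar\delta})$ whenever $\bar\delta\in\gamma^{<\omega}$ and this club is defined. Then $S$ is stationary, and it remains so in $V[G]$.

For $\gamma\in S$, fix in $V$ a cofinal set $c_\gamma\subseteq\gamma$ of order type $\sigma$. For each stem, 3.4 provides at most $\sigma$ constraints for $\gamma$ in which all the parameters $\bar\delta,\delta$ come from $c_\gamma$. Take a common refinement of these, and then diagonalize over the stems, to get $(A_\gamma,C_\gamma)$.

*The descent for one ordinal.* Work in $V[G]$, and fix $\gamma\in S$. Choose $k=k_\gamma\ge m$ such that for all $n>k$:

- $\rho_n\in A_\gamma$ and $C_\gamma(\rho_n)\in G_n$;
- $\mathfrak S_n$ computes $\mathcal C_n$ and $x_\gamma(n)$ correctly.

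For $n>k$ we define $\bar\delta_n(\gamma)\in c_\gamma^{\,n-k}$ one term at a time. Suppose an initial segment $\bar\delta$ has been chosen and $\mathfrak S_n^{\bar\delta}$ is an $(i+1)$-system, where $i\ge k$. By 3.4(a), its antichain $D_{\gamma,s_i}$ is a maximal antichain of $L_{s_{i+1}}$. So it has a member $d\in G{\restriction}(i+1)$. Choose the next term $\delta\in c_\gamma$ with $r_{\gamma,s_i}(d)\subseteq\delta$.

At the end we have a $k$-system. By 3.4(a), its name for the $\gamma$-th point at $s_k$ is decided by a member of $G{\restriction}(k+1)$. Call the value $z_\gamma(n)$; it is below $\rho_{k+1}$.

*Thinning out.* The array $\langle\bar\delta_n(\gamma):n>k_\gamma\rangle$ is coded, through $c_\gamma$, by an $\omega$-sequence in $\sigma$. Hence it belongs to $V$, and it is bounded below $\gamma$. For each $\beta<\lambda$, the model $V$ has at most $\kappa^{\aleph_0}=\kappa$ arrays bounded by $\beta$.

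By Fodor's lemma, $\lambda$ many $\gamma\in S$ have the same $k$ and the same array $\langle\bar\delta_n:n>k\rangle$. Since $\rho_{k+1}^{\aleph_0}<\kappa$, there is a set $Y$ of $\lambda$ of these which also have the same sequence $\langle z_\gamma(n):n>k\rangle$.

*Centeredness.* Fix $n>k$ and a nonempty finite $u\subseteq Y$. Say that an $i$-system *accepts* $u$ if some $p\in G{\restriction}(i+1)$ forces, in $L_{s_i}^+$, that its points with indices in $u$ form a member of its complex at $s_i$.

The $k$-system $\mathfrak S_n^{\bar\delta_n}$ accepts $u$, because these points all coincide.

Suppose the $i$-system along the descent accepts $u$, where $k\le i<n$. Strengthen the witness $p$ inside $G{\restriction}(i+1)$ so that it extends the conditions $d$ used at this stage for all $\gamma\in u$. Apply 3.4(b) with $\nu=\rho_{i+1}$. Since $(p,C_{s_i}(\rho_{i+1}))\in G{\restriction}(i+2)$, the $(i+1)$-system also accepts $u$.

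Thus $\mathfrak S_n$ accepts $u$, which means that $\bigwedge_{\gamma\in u}b_\gamma(n)>0$. So $Y$ is as required. $\square_{0.1}$

**3.6 Conclusion.** *In the model of 0.1, where $\aleph_\omega=\beth_\omega$:*

1. *Every Boolean algebra of size $>\aleph_\omega$ and cellularity $<\aleph_\omega$ has an independent subset of size $\aleph_{\omega+1}$.*
2. *Every compact Hausdorff space of cellularity $<\aleph_\omega$ has caliber $\aleph_{\omega+1}$.*
3. *If $X,Y$ are topological spaces with $c(X)\le\aleph_\omega$ and $c(Y)<\aleph_\omega$, then $c(X\times Y)\le\aleph_\omega$.*

**Proof.** Part (1) is immediate. For (2), shrink the given open sets so that their closures lie in the original sets. Then use precaliber in the regular open algebra, and compactness. For (3), take $\aleph_{\omega+1}$ nonempty open rectangles and thin them out so that their $Y$-sides are centered. Two of the remaining $X$-sides meet. $\square_{3.6}$

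All three statements fail when $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}=\aleph_{\omega+1}$, by [Sh620, 3.7], [AT] and [Sh575] respectively.

## 4. Shrinking an algebra

We return to an arbitrary model of ZFC.

**4.1 Definition.** Let $\rho$ be regular. A *$\rho$-reduction* of $B$ assigns to every $d\in{}^{\omega\cdot2}\rho$ an algebra $B_d$ and a partial map $r_d:B^+\to B_d^+$, such that:

- a subset of $\operatorname{dom}r_d$ with centered image is centered;
- for each $a\in B^+$ there is $\varphi_a:{}^{<\omega\cdot2}\rho\to\rho$ such that $a\in\operatorname{dom}r_d$ whenever $d(i)>\varphi_a(d{\restriction}i)$ for all $i<\omega\cdot2$.

**4.2 Lemma.** *Let $\sigma$ be regular and uncountable, and put $\sigma'=\beth_2(\sigma)^+$. Assume $\sigma'\le\nu=\nu^{<\sigma'}$ and $\rho=\nu^+=2^\nu$. Then every complete $\sigma$-cc algebra $B$ of size at most $\rho^+$ has a $\rho$-reduction to complete $\sigma'$-cc algebras of size at most $\nu$.*

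The proof occupies the rest of the section.

Write $B$ as an increasing union of complete subalgebras $B_\beta$ $(\beta<\rho^+)$ of size at most $\rho$. The *level* of $b$ is the least $\beta$ with $b\in B_\beta$. The decreasing sequence $\langle\pi_{B_\beta}(b):\beta<\rho^+\rangle$ takes fewer than $\sigma$ values.

Form a structure on the disjoint union of $B$ and $\rho^+$, equipped with:

- the Boolean operations, the order of the ordinals, and the level function;
- $\sigma$ unary functions listing the projections of each $b\in B$;
- binary functions giving surjections $e_\beta:\rho\to B_\beta$ and $g_\beta:\rho\to\beta+1$, and right inverses to them.

Given $d$, put $\delta=\sup_{i<\omega}d(i)$. Let $N(a)$ be the substructure generated by $\delta\cup\{a\}$. Call $a\in B^+$ *good* if $N(a)\cap\rho=\delta$. Any given $a$ is good provided that each $d(i)$, for $i<\omega$, is large enough in terms of $a$ and the earlier values.

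For good $a$, let $c_0(a)$ be the isomorphism type of $N(a)$, with constants for $a$ and for the ordinals below $\delta$. There are at most $2^\nu=\rho$ types. For good $a,b$ put
$$m(a,b)=\operatorname{otp}(N(a)\cap N(b)\cap\rho^+).$$
If $\beta\in N(a)$, then $N(a)\cap(\beta+1)=g_\beta[\delta]$ and $N(a)\cap B_\beta=e_\beta[\delta]$. So the common ordinals of $N(a)$ and $N(b)$ form an initial segment of the ordinals of each. In particular,
$$m(a,c)\ge\min\{m(a,b),m(b,c)\}.$$

**4.3 Claim.** *Let $a_i,a_i'$ $(i<l)$ be good. Suppose $c_0(a_i)=c_0(a_i')$ and $m(a_i,a_j)\le m(a_i',a_j')$ for all $i,j<l$. If $\bigwedge_ia_i'>0$, then $\bigwedge_ia_i>0$.*

**Proof.** Let $h_i:N(a_i)\to N(a_i')$ be the isomorphisms. By the assumption on $m$, the maps $h_i,h_j$ agree on every common ordinal $\beta$, and hence on $e_\beta[\delta]$. So $h=\bigcup_ih_i$ is a function.

We show that $\bigwedge h[F]>0$ implies $\bigwedge F>0$, for nonempty finite $F\subseteq B\cap\operatorname{dom}h$. We use induction on the largest level $\beta$ occurring in $F$.

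The members of $F$ of level $\beta$ all belong to $e_\beta[\delta]$, so they lie in a single $N(a_i)$. Let $b$ be their meet. If there are no other members, we are done, since $h_i$ is an isomorphism.

Otherwise let $\beta'<\beta$ be the largest level of the others. Replace the members of level $\beta$ by $\pi_{B_{\beta'}}(b)\in N(a_i)$, and call the new set $F'$. Its image still has nonzero meet, so $\bigwedge F'>0$ by induction. By the defining property of projections, $\bigwedge F>0$. $\square_{4.3}$

**4.4 The construction.** We refine the types by back-and-forth information.

List the values of $c_0$ in order type at most $\rho$. Let $G_0$ consist of the good $a$ whose value is among the first $d(\omega)$. Given $G_j$ and $c_j$, define for $a\in G_j$
$$c_{j+1}(a)=\Bigl(c_j(a),\ \{(\varepsilon,c_j(b)):b\in G_j,\ \varepsilon\le m(a,b)\}\Bigr).$$
Since $|c_j[G_j]|\le\nu$, there are at most $\rho^\nu=\rho$ values. List them, and let $G_{j+1}$ consist of the $a\in G_j$ whose value is among the first $d(\omega+j+1)$.

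Put $G=\bigcap_jG_j$. Each $a\in B^+$ belongs to $G$ if every term of $d$ is large enough in terms of $a$ and the earlier terms. This defines $\varphi_a$.

For $a\in G$ put $c(a)=\langle c_j(a):j<\omega\rangle$, and let $Q=c[G]$. Then $|Q|\le\nu$. Say that $a$ *realizes* $t\in Q$ *to depth $j$* if $a\in G_j$ and $c_j(a)=t(j)$. This implies realization to all smaller depths.

Let $\mathcal C$ consist of the finite $F\subseteq Q$ such that, for some $j$, the set of all elements realizing members of $F$ to depth $j$ is centered. It is closed under subsets. It contains all singletons, by 4.3 applied with all the $a_i'$ equal.

Let $B_d$ be the Boolean completion of $(\mathcal C,\supseteq)$. For $a\in G$, let $r_d(a)$ be the element given by $\{c(a)\}$. A set with centered image is clearly centered. So the next claim finishes the proof of 4.2.

**4.5 Claim.** *$\mathcal C$ is a $\sigma'$-complex.*

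**Proof.** Suppose $F_\xi\in\mathcal C$ $(\xi<\sigma')$ are pairwise incompatible. We may assume that they all have size $k$, and that the same $j$ witnesses their membership in $\mathcal C$. Put $J=j+2k$. We shall produce an antichain of size $\sigma$ in $B$.

*Permitted overlaps.* For $t\in Q$, let $\Lambda_i(t,\varepsilon)$ be the section at $\varepsilon$ of the second component of $t(i+1)$. For $s,t\in Q$, let $S(s,t)$ be the least $\varepsilon$ at which the following fails:
$$\Lambda_i(s,\varepsilon)=\Lambda_i(t,\varepsilon)\ne\emptyset\quad\text{for all }i<J.$$
Then $S(s,t)>0$ and $S(s,u)\ge\min\{S(s,t),S(t,u)\}$. Moreover:

(i) If $a,b$ realize $s,t$ to depth $J$, then $m(a,b)<S(s,t)$.

(ii) If $i<J$, the element $a$ realizes $s$ to depth $i+1$, and $\varepsilon<S(s,t)$, then some $b$ realizes $t$ to depth $i$ with $m(a,b)\ge\varepsilon$.

Here (i) follows from the inequality for $m$. For (ii), the set $\Lambda_i(t,\varepsilon)$ contains $t(i)$ whenever it is nonempty, so $t(i)\in\Lambda_i(s,\varepsilon)$.

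Index the members of $F_\xi$ as $x_\xi^p$ $(p<k)$. We call these indexed occurrences *leaves*, and regard different occurrences as distinct. Let $E$ be a finite set of ordinals. An assignment of realizations $x\mapsto a_x$ is *$E$-close* if $m(a_x,a_y)\ge\varepsilon$ whenever $x\ne y$, $\varepsilon\in E$ and $\varepsilon<S(x,y)$.

(iii) Let $i<J$. An $E$-close realization of a nonempty finite set of leaves to depth $i+1$ extends $E$-closely to any further leaf $z$, realized to depth $i$.

To see this, choose an old leaf $y$ with $S(z,y)$ maximal. Apply (ii) to $a_y$, with $\varepsilon$ the largest member of $E\cup\{0\}$ below $S(z,y)$. If $x$ is another old leaf and $\varepsilon'\in E$ is below $S(z,x)$, then $\varepsilon'$ is below both $S(z,y)$ and $S(x,y)$. Hence $m(a_z,a_x)\ge\varepsilon'$.

*Overlaps forcing disjointness.* For $\xi<\zeta$, choose finitely many realizations to depth $J$ of leaves of $F_\xi$ and $F_\zeta$ whose meet is $0$. A leaf may be realized several times. For distinct leaves $x,y$ of this pair, let $e^{\xi\zeta}(x,y)$ be the largest value of $m$ between their chosen realizations, or $0$ if there is none. By (i),
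$$e^{\xi\zeta}(x,y)<S(x,y).$$
By 4.3 we have:

(iv) Any realization of the leaves of $F_\xi$ and $F_\zeta$ to depth $0$, with $m(a_x,a_y)\ge e^{\xi\zeta}(x,y)$ for all distinct $x,y$, has meet $0$.

*Homogeneity.* Colour each triple of indices by the order relations among the finitely many values of $e$ and $S$ attached to it. By the Erdős–Rado relation $\beth_2(\sigma)^+\to(\sigma^+)^3_\sigma$, we may assume that the indices $\xi\le\sigma+2$ form a homogeneous set.

With the positions of the leaves held fixed, the values $e^{\xi\zeta}$ and $S(x_\xi^p,x_\zeta^q)$ are then nondecreasing in both $\xi$ and $\zeta$. Otherwise homogeneity would give an infinite decreasing sequence of ordinals.

Write $*=\sigma+2$. For successor $\xi\le\sigma+1$, let $E_\xi$ be the set of all values of $e^{\xi-1,\xi}$ and $e^{\xi*}$. By (iii), we can realize $F_*$ in an $E_{\sigma+1}$-close way, to depth at least $j+k$. Fix this realization.

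It is also $E_\xi$-close for every successor $\xi<\sigma$. Indeed, let $w,w'$ be leaves of $F_*$, and let $\varepsilon\in E_\xi$ be below $S(w,w')$. Compare the triples $(\xi-1,\xi,*)$ and $(\sigma,\sigma+1,*)$. The corresponding member of $E_{\sigma+1}$ is also below $S(w,w')$, and it is at least $\varepsilon$.

For each successor $\xi<\sigma$ separately, use (iii) to extend the fixed realization $E_\xi$-closely to $F_\xi$, to depth at least $j$. The meet $b_\xi$ of the realizations of $F_\xi$ is nonzero, by the choice of $j$.

*Disjointness.* Let $\xi<\zeta<\sigma$ be successors. We verify the hypothesis of (iv).

For two leaves of $F_\xi$, the required bound is at most the corresponding value of $e^{\xi*}$, so $E_\xi$-closeness applies. For two leaves of $F_\zeta$, use $e^{\zeta-1,\zeta}$ and $E_\zeta$-closeness in the same way.

It remains to consider $x=x_\xi^p$ and $y=x_\zeta^q$. Put $w=x_*^q$ and $\varepsilon=e^{\xi\zeta}(x,y)$. First,
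$$m(a_x,a_w)\ge e^{\xi*}(x,w)\ge\varepsilon.$$
Next let $x'=x^p_{\zeta-1}$ and $\varepsilon'=e^{\zeta-1,\zeta}(x',y)\in E_\zeta$. Then
$$\varepsilon\le\varepsilon'<S(x',y)\le S(x',w).$$
So $\varepsilon'<S(y,w)$, and hence $m(a_y,a_w)\ge\varepsilon$. It follows that $m(a_x,a_y)\ge\varepsilon$.

Thus the $b_\xi$ are pairwise disjoint, contradicting the $\sigma$-cc of $B$. $\square_{4.5}\ \square_{4.2}$

## 5. The pcf criterion

Assume the hypotheses of 0.2, and let $\mathfrak a=\{\theta^{+n}:0<n<\omega\}$. We use two theorems of Shelah.

**5.1 Fact.**

1. (The pcf theorem, [Sh:g].) There is a partition $\mathfrak a=\mathfrak a_1\cup\dots\cup\mathfrak a_k\cup\mathfrak a_\infty$ into empty or infinite sets with the following properties. For the nonempty pieces, modulo finite sets, $\prod\mathfrak a_l$ has true cofinality $\mu^{+l}$ and $\prod\mathfrak a_\infty$ is $\lambda^+$-directed.
2. ([Sh420, §1].) For regular $\tau>\aleph_2$ there are countable sets $a_\xi\subseteq\tau$ $(\xi<\tau)$ with the following property. For stationarily many $\delta<\tau$, there is a cofinal $A_\delta\subseteq\delta$ of order type $\omega_1$ whose proper initial segments all belong to $\{a_\xi:\xi<\delta\}$.

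By (1), the condition $(*)_\lambda$ says that $\mathfrak a_k$ contains only finitely many pairs $\{\rho,\rho^+\}$. Put $\mathfrak f=\mathfrak a\setminus\mathfrak a_k$.

**5.2 Lemma.** *For $\gamma<\lambda$, let $\Phi_\gamma$ map countable sequences of members of $\prod\mathfrak f$ into $\prod\mathfrak f$. Then there are a sequence $\bar g=\langle g_i:i<\omega^2\rangle$ in $\prod\mathfrak f$, a cardinal $\chi<\mu$ and $Y\in[\lambda]^\lambda$ such that*
$$\Phi_\gamma(\bar g{\restriction}i)(\rho)<g_i(\rho)\qquad(\gamma\in Y,\ i<\omega^2,\ \rho\in\mathfrak f\setminus\chi).$$

**Proof.** For $\tau=\mu^{+l}$, let $\mathcal S_l$ consist of all increasing $\omega_1$-sequences contained in one of the sets $A_\delta$ from 5.1(2). Then $|\mathcal S_l|=\tau$.

For any $F:{}^{<\omega_1}\tau\to\tau$, some $s\in\mathcal S_l$ satisfies $s(i)>F(s{\restriction}i)$ for all $i$. To find it, take $\delta$ in the stationary set such that, for each $\xi<\delta$, the values of $F$ on increasing sequences from $a_\xi$ are below $\delta$. Then choose $s$ recursively inside $A_\delta$.

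Let $\Psi_\gamma(\bar h)$ be the pointwise supremum of the values of $\Phi_\gamma$ on all subsequences of $\bar h$. It belongs to $\prod\mathfrak f$, since $2^{\aleph_0}<\min\mathfrak a$.

For $1\le l<k$ with $\mathfrak a_l\ne\emptyset$, fix a scale $\langle f^l_\xi:\xi<\mu^{+l}\rangle$. A *plan* is a choice of $s_l\in\mathcal S_l$ for these $l$. It specifies $g_i{\restriction}\mathfrak a_l=f^l_{s_l(i)}$ for all $i<\omega_1$. There are fewer than $\lambda$ plans.

First choose $g_i{\restriction}\mathfrak a_\infty$ by recursion on $i<\omega_1$. By directedness, it can be made to eventually dominate $\Psi_\gamma(\bar g{\restriction}i){\restriction}\mathfrak a_\infty$ for all $\gamma$ and all plans.

Next fix $\gamma$, and choose a plan for it by downward recursion on $l$. When the higher $s_{l'}$ have been fixed, there are fewer than $\mu^{+l}$ possibilities for the lower ones. So the property of $\mathcal S_l$ gives $s_l$ such that $g_i$ eventually dominates $\Psi_\gamma(\bar g{\restriction}i)$ on $\mathfrak a_l$, for all $i$ and all these possibilities.

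For each $\gamma$ we now have a plan and an $\omega_1$-sequence of thresholds from $\mathfrak a$ above which domination holds. As $2^{\aleph_1}<\lambda$, both are constant on some $Y\in[\lambda]^\lambda$. Pass to a subsequence of order type $\omega^2$ on which the threshold is constant. By the definition of $\Psi_\gamma$, it is as required. $\square_{5.2}$

**5.3 Proof of 0.2(1).** We verify $P(\lambda,\mu,\sigma)$. Let $B_n$ and $b_\gamma$ be given, with the $B_n$ complete.

By $(*)_\lambda$, there is $n_0\ge2$ such that for every $l>n_0$ we can choose
$$\rho(l)\in\mathfrak f\cap\{\theta^{+l-1},\theta^{+l}\}.$$
Lemma 4.2, applied with $\rho(l)$, takes algebras of size at most $\theta^{+l}$ to algebras of size at most $\theta^{+l'}$, for a fixed $l'<l$. Finitely many such steps take $B_n$ down to size at most $\theta^{+n_0}$. Throughout, the chain condition stays below $\beth_\omega(\sigma)\le\theta$, so the hypotheses of 4.2 continue to hold.

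Divide $\omega^2$ into consecutive blocks of length $\omega\cdot2$. A sequence $\bar g$ supplies parameters for all these descents: the $q$-th step, if performed with $\rho$, uses the values $g_i(\rho)$ for $i$ in the $q$-th block.

Define $\Phi_\gamma(\bar g{\restriction}i)(\rho)$ as follows. For each $n$, follow $b_\gamma(n)$ through the steps already completed. If its image is defined and the current step uses $\rho$, take the bound demanded by the function $\varphi$ of that image. Then take the supremum of these bounds over $n$.

Apply 5.2 to get $\bar g$, $Y$ and $\chi$, where we may assume $\chi\ge\theta^{+n_0}$. Stop each descent before any step which uses a cardinal below $\chi$. The final algebras have size at most $\chi$, and the images of $b_\gamma(n)$ are defined for all $\gamma\in Y$ and all $n$.

Since $\chi^{\aleph_0}<\lambda$, there are $\lambda$ members of $Y$ with the same sequence of final images. For each $n$, the corresponding elements $b_\gamma(n)$ form a centered set. Now apply 1.2. $\square_{0.2(1)}$

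**5.4 Proof of 0.2(2).** Choose $\rho_n$ with $\rho_n,\rho_n^+\in\mathfrak a_k$ and $\rho_n^+<\rho_{n+1}$. Put $X_n=\rho_n^+\times\rho_n$. Call $Z\subseteq X_n$ *null* if $\{i:(\alpha,i)\in Z\}$ is bounded in $\rho_n$ for all large $\alpha<\rho_n^+$. The null sets form a $\rho_n$-complete ideal.

We use [Sh620, 11.4(1)], which applies because $\rho_n=\nu^+=2^\nu$ for some $\nu$, and $2^{\rho_n}=\rho_n^+$. It gives $W_n\subseteq[X_n]^3$ such that distinct triples share at most one point, and every non-null set contains a triple from $W_n$.

List all sequences of null sets as $\langle Z^\beta_n:n<\omega\rangle$, for $\beta<\lambda=2^\mu$. Both $\prod_n\rho_n^+$ and $\prod_n\rho_n$ are $\lambda$-directed modulo finite sets. Choosing the first coordinates and then the second, we find distinct $\eta_\gamma\in\prod_nX_n$ such that
$$\beta<\gamma\ \Longrightarrow\ \eta_\gamma(n)\notin Z_n^\beta\text{ for all large }n.$$

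Let $W$ consist of the triples of nodes $\{s^\frown x,s^\frown y,s^\frown z\}$, where $s\in\prod_{l<n}X_l$ and $\{x,y,z\}\in W_n$. Let $\mathcal C$ consist of the finite $u\subseteq\lambda$ such that the set of initial segments of the $\eta_\gamma$ $(\gamma\in u)$ contains no triple from $W$.

*$\mathcal C$ is an $\aleph_1$-complex.* Let $u_\xi\in\mathcal C$ for $\xi<\omega_1$. We may assume that, for a fixed $n^*$, the branches in each $u_\xi$ have distinct restrictions to $n^*$. Let $w_\xi$ be the set of their initial segments of length at most $n^*$. Let $w_\xi^+$ be obtained from $w_\xi$ by adding all triples of $W$ which meet it in two points. This is a finite set.

Thin out so that the $w_\xi^+$ form a $\Delta$-system, with the intersection of $w_\xi$ and the heart constant. Suppose a triple occurs in $u_\xi\cup u_\zeta$. By symmetry, assume that two of its nodes come from $u_\xi$. These are distinct siblings, so they have length at most $n^*$. The third node then lies in $w_\xi^+\cap w_\zeta$, hence in the heart, hence in $w_\xi$. This contradicts $u_\xi\in\mathcal C$.

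*There is no large centered set.* Suppose $[Y]^{<\omega}\subseteq\mathcal C$. Split $Y$ according to $\eta_\gamma{\restriction}n$. This writes $\{\eta_\gamma(n):\gamma\in Y\}$ as a union of fewer than $\rho_n$ sets containing no triple of $W_n$. So it is null for every $n$, and therefore $Y$ is bounded in $\lambda$.

The completion of $(\mathcal C,\supseteq)$ is the required ccc algebra. $\square_{0.2(2)}$

**5.5 Problems.**

1. Is it consistent that every regular $\lambda>2^{\aleph_0}$ is a free caliber of every ccc Boolean algebra? Theorem 0.1 treats $\beth_\omega^+$, but says nothing about $2^{\beth_\omega}$.
2. Is the assumption $\theta\ge\beth_\omega(\sigma)$ needed in 0.2(1)? It is there to absorb the growth of the chain condition in 4.2. In particular, does 0.2(1) hold for ccc algebras when $\mu=\aleph_\omega$?

## References

[AT] S. Argyros and A. Tsarpalias, Calibers of compact spaces, *Trans. Amer. Math. Soc.* 270 (1982).

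[Cu92] J. Cummings, A model in which GCH holds at successors but fails at limits, *Trans. Amer. Math. Soc.* 329 (1992).

[Cu93] J. Cummings, Strong ultrapowers and long core models, *J. Symbolic Logic* 58 (1993).

[Cu10] J. Cummings, Iterated forcing and elementary embeddings, in *Handbook of Set Theory*, Springer, 2010.

[Gi] M. Gitik, The negation of the singular cardinal hypothesis from $o(\kappa)=\kappa^{++}$, *Ann. Pure Appl. Logic* 43 (1989).

[GS] M. Gitik and S. Shelah, On densities of box products, *Topology Appl.* 88 (1998); arXiv:math/9603206.

[Ma] M. Magidor, On the singular cardinals problem I, *Israel J. Math.* 28 (1977).

[Mo] J. D. Monk, *Cardinal Invariants on Boolean Algebras*, Birkhäuser, 1996.

[Sh92] S. Shelah, Remarks on Boolean algebras, *Algebra Universalis* 11 (1980).

[Sh:g] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[Sh420] S. Shelah, Advances in cardinal arithmetic, in *Finite and Infinite Combinatorics in Sets and Logic*, Kluwer, 1993.

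[Sh575] S. Shelah, Cellularity of free products of Boolean algebras (or topologies), *Fund. Math.* 166 (2000); arXiv:math/9508221.

[Sh620] S. Shelah, Special subsets of ${}^{\operatorname{cf}(\mu)}\mu$, Boolean algebras and Maharam measure algebras, *Topology Appl.* 99 (1999); arXiv:math/9804156.
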